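\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title[The singular set via Newtonian potentials]{The singular set in the H\"older two-phase problem for harmonic measure via Newtonian potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega^\pm\subset\RR^n$ be complementary NTA domains whose harmonic measures have a Radon-Nikodym derivative with $\alpha$-H\"older logarithm. Badger, Engelstein, and Toro proved that the common boundary has a unique blowup at each point, and that its singular set lies in countably many $C^{1,\beta}$ manifolds of dimension at most $n-3$ for every $\beta<\alpha/2$. We give a short proof, starting from the definition of an NTA domain. It iterates one estimate for Newtonian potentials and uses no monotonicity formula, epiperimetric inequality, or earlier blowup analysis. The proof yields $\beta=\alpha$, which answers a question of those authors.
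\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The harmonic measure of a domain $\Omega\subset\RR^n$, $n\geq2$, expresses the solution of the Dirichlet problem as an integral over $\partial\Omega$. If $\Omega^+=\Omega$ and $\Omega^-=\RR^n\setminus\overline\Omega$ are both domains, then the boundary carries two such measures, $\omega^+$ and $\omega^-$. Suppose that they are mutually absolutely continuous, and put
\[
h=\frac{d\omega^-}{d\omega^+}.
\]
The two-phase problem asks what the regularity of $h$ says about the shape of $\partial\Omega$. Even when $h\equiv1$, the boundary may have singular points, because it may be the zero set of a harmonic polynomial. The purpose of this note is to show that, for H\"older data, the structure of these points follows from elementary potential theory.

\subsection{Background and statement of main results}

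Nonempty closed sets $F_i$ converge to $F$ in the \emph{Attouch-Wets topology} if, on each bounded set, $\dist(\cdot,F)$ is uniformly small on $F_i$ and $\dist(\cdot,F_i)$ is uniformly small on $F$ as $i\to\infty$. A \emph{tangent set}, or blowup, of $\partial\Omega$ at $Q$ is a limit of $(\partial\Omega-Q)/r_i$ with $r_i\downarrow0$. For $d\geq1$, let $\Gamma_d$ consist of the points of $\partial\Omega$ at which every tangent set is the zero set of a homogeneous harmonic polynomial of degree $d$. The \emph{singular set} is $\partial\Omega\setminus\Gamma_1$. We recall non-tangentially accessible (NTA) domains in \S\ref{s:nta}.

\begin{introthm}[Kenig and Toro \cite{KT06}; Badger \cite{Bad11,Bad13}; Badger, Engelstein, and Toro \cite{BET17}]\label{t:A}
If $\Omega^\pm$ are NTA domains and $\log h$ is continuous or belongs to $\mathrm{VMO}(d\omega^+)$, then $\partial\Omega$ is a finite disjoint union $\Gamma_1\cup\dots\cup\Gamma_{d_0}$. The singular set is closed and has upper Minkowski dimension at most $n-3$.
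\end{introthm}

Continuity of $\log h$ does not force blowups to be unique \cite{BET22}, but H\"older continuity does.

\begin{introthm}[Engelstein \cite{Eng16}; Badger, Engelstein, and Toro \cite{BET20}]\label{t:B}
If $\Omega^\pm$ are NTA domains and $\log h\in C^{0,\alpha}(\partial\Omega)$, then $\Gamma_1$ is a $C^{1,\alpha}$ hypersurface. Blowups are unique at all points, even if the centers move within $\Gamma_d$. For each $\beta\in(0,\alpha/2)$, countably many $C^{1,\beta}$ manifolds of dimension at most $n-3$ cover the singular set.
\end{introthm}

The last two assertions are the main theorems of \cite{BET20}. Their proof there, the only one we know of, builds on Theorem \ref{t:A} and on the Lipschitz bound for Green's functions in \cite{Eng16}. It goes on to compute the local dimension of $\omega^\pm$, prove almost monotonicity of Almgren's frequency, and control a Weiss functional through an epiperimetric inequality. McCurdy's Minkowski content bounds for the singular set \cite{McC24}, which we do not address, also rest on the frequency function.

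We use none of these results or tools. In both theorems below, \emph{$\Omega^\pm$ are complementary NTA domains, $\omega^\pm$ are mutually absolutely continuous harmonic measures with finite or infinite poles, and $\log h\in C^{0,\alpha}(\partial\Omega)$ with $0<\alpha<1$.}

\begin{theorem}[uniqueness of blowups]\label{t:unique}
The boundary is a disjoint union $\Gamma_1\cup\dots\cup\Gamma_{d_0}$, where $d_0$ depends only on $n$ and the NTA constants. To each $Q\in\Gamma_d$ there corresponds a homogeneous harmonic polynomial $p_Q$ of degree $d$ such that
\[
\frac{\partial\Omega-Q_i}{r_i}\longrightarrow p_Q^{-1}(0)\quad\text{in the Attouch-Wets topology}
\]
whenever $Q_i\in\Gamma_d$, $Q_i\to Q$, and $r_i\downarrow0$.
\end{theorem}

\begin{theorem}[regularity]\label{t:main}
If $Q\in\Gamma_d$ and $d\geq2$, then
\[
j_Q:=\dim\{\xi\in\RR^n:\xi\cdot\nabla p_Q\equiv0\}\leq n-3,
\]
and a neighborhood of $Q$ in $\Gamma_d$ lies in one $C^{1,\alpha}$ manifold of dimension $j_Q$. Consequently, countably many $C^{1,\alpha}$ manifolds of dimension at most $n-3$ cover the singular set.
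\end{theorem}

\begin{remark}
Theorem \ref{t:main} improves $\beta<\alpha/2$ to $\beta=\alpha$, as asked in \cite[Remark 1.3]{BET20}. Only local H\"older bounds are used. Thus data with exponent $\alpha\geq1$ are covered too, and give $C^{1,\beta}$ manifolds for every $\beta<1$.
\end{remark}

\subsection{A differential inequality and strategy of the proof}

Let $u^\pm$ be the Green's functions of $\Omega^\pm$, extended by zero. For $Q\in\partial\Omega$ we use the \emph{jump function} of \cite{Eng16}, translated to the origin:
\begin{equation}\label{e:jump}
v_Q(x)=h(Q)u^+(Q+x)-u^-(Q+x).
\end{equation}
Its Laplacian is a translate of the measure $(h(Q)-h)\,\omega^+$. Now $\omega^+$ is controlled by the integral of $u^+$, and $h(Q)u^+(Q+\cdot)\leq|v_Q|$ because $u^+$ and $u^-$ live on disjoint sets. Therefore
\begin{equation}\label{e:key}
|\Delta v_Q|(B_r)\leq Cr^{\alpha-2}\int_{B_{2r}}|v_Q|,\qquad B_r=B(0,r).
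\end{equation}
This is an averaged form of the inequality $|\Delta v|\leq C|x|^{\alpha-2}|v|$, and we treat it in the same way. If $v_Q$ vanishes to order $s$, then \eqref{e:key} makes it a harmonic polynomial up to an error of order $s+\alpha$. If that polynomial is zero, we have gained in the order of vanishing and can repeat. Harnack's inequality bounds the order of vanishing, so a nonzero polynomial $p_Q$ appears after a bounded number of steps. Nondegeneracy, the main obstacle in \cite{BET20}, is thus simply the condition under which the iteration stops.

The method is borrowed from the theory of nodal sets. Expansions by homogeneous harmonic polynomials go back to Bers \cite{Ber55}. Lemma \ref{l:potential} is a version for measures of a lemma of Caffarelli and Friedman \cite{CF85}, who also iterated it, and Han \cite{Han94} used such expansions to stratify singular sets. Closest to our argument is the work of Kim, Lee, and Shahgholian \cite{KLS} and of Kim \cite{Kim} on the equation $\operatorname{div}(a_+\nabla u^+-a_-\nabla u^-)=0$. They freeze the coefficients at a point, which produces a function like \eqref{e:jump}, and bootstrap at points where the order of vanishing is assumed finite. Our last step, by Whitney's theorem and the implicit function theorem, is a first order version of the one in \cite{GP09,BET20}, and the reason for the bound $n-3$ comes from \cite{BET17}. What we add is the observation that \eqref{e:key} brings the harmonic measure problem within reach of this method, and that working with $L^1$ averages removes any need for prior regularity of $u^\pm$ or $\partial\Omega$.

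\subsection{Plan of the paper}

In \S\ref{s:nta} we prove \eqref{e:key} and bound the order of vanishing. In \S\ref{s:expansion} we carry out the iteration. Theorems \ref{t:unique} and \ref{t:main} are deduced in \S\ref{s:blowup} and \S\ref{s:manifolds}, respectively.

\section{The jump function on NTA domains}\label{s:nta}

The NTA domains of Jerison and Kenig \cite{JK82} are defined by corkscrew and Harnack chain conditions. We need them in the following form, with constants $M>1$ and $R>0$. Here $Q$ is any point of $\partial\Omega=\partial\Omega^+=\partial\Omega^-$.
\begin{enumerate}[(N1)]
\item If $0<r<R$, then each of $\Omega^\pm$ contains a ball $B(A,r/M)$ with $A\in B(Q,r)$.
\item For each $\lambda>1$ there is $\Lambda=\Lambda(\lambda,M)$ with this property. If $0<r<R/\Lambda$, then any two points of $\Omega^\pm\cap B(Q,r)$ at distance at least $r/\lambda$ from $\partial\Omega$ are joined by a path in $\Omega^\pm\cap B(Q,\Lambda r)$ that stays at distance at least $r/\Lambda$ from $\partial\Omega$.
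\end{enumerate}
Property (N1) is the corkscrew condition. For (N2), the Harnack chain condition joins the two points by a bounded number of overlapping balls in the domain, each with radius comparable to its distance from $\partial\Omega$. Consecutive radii are then comparable, so all are comparable to $r$, and we take a path through these balls.

The Green's functions $u^\pm$ are locally integrable, positive in $\Omega^\pm$, and zero elsewhere. Away from their poles they are continuous and satisfy $\Delta u^\pm=\omega^\pm$ as distributions; for poles at infinity see \cite[\S3]{KT99}. After a dilation, we may assume that any finite pole is at distance more than $3$ from $\partial\Omega$.

Fix a compact set $K\subset\partial\Omega$. Constants $C$ may depend on $K$ and on the data $\Omega^\pm,u^\pm,\alpha$, but never on a point $Q\in K$ or a radius $r$. We write
\[
\|f\|_r=\frac{1}{|B_r|}\int_{B_r}|f|\,dx.
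\]

\begin{lemma}\label{l:jump}
There is an integer $d_0=d_0(n,M)$ such that for all $Q\in K$:
\begin{enumerate}[\upshape(i)]
\item $\|v_Q\|_r\leq C$ for $0<r\leq2$;
\item $|\Delta v_Q|(B_r)\leq Cr^{n-2+\alpha}\|v_Q\|_{2r}$ for $0<r\leq1$;
\item $\limsup_{r\downarrow0}r^{-d_0}\|v_Q\|_r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds by continuity of $h$ and $u^\pm$.

For (ii), take $0\leq\varphi\in C_c^\infty(B(Q,2r))$ with $\varphi=1$ on $B(Q,r)$ and $|\Delta\varphi|\leq Cr^{-2}$. Since $h(Q)u^+(Q+\cdot)\leq|v_Q|$,
\[
h(Q)\,\omega^+(B(Q,r))\leq h(Q)\int u^+\Delta\varphi\,dx\leq Cr^{n-2}\|v_Q\|_{2r}.
\]
On the other hand, $|\Delta v_Q|(B_r)=\int_{B(Q,r)}|h(Q)-h|\,d\omega^+\leq Cr^\alpha h(Q)\,\omega^+(B(Q,r))$.

For (iii), let $A_j\in\Omega^+$ be given by (N1) with $r=2^{-j}$. By (N2) with $\lambda=2M$ and Harnack's inequality, there is $d_0=d_0(n,M)$ such that $u^+(A_{j+1})\geq2^{-d_0}u^+(A_j)$ for all large $j$. Hence $u^+(A_j)\geq c\,2^{-jd_0}$ for large $j$, with $c=c(Q)>0$. The mean value property on $B(A_j,2^{-j}/M)\subset B(Q,2^{1-j})$ gives $\|v_Q\|_{2^{1-j}}\geq(2M)^{-n}h(Q)u^+(A_j)$.
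\end{proof}

\section{Expansion of the jump function via Newtonian potentials}\label{s:expansion}

\begin{lemma}[cf.\ \cite{CF85}]\label{l:potential}
Suppose that $t>0$ is not an integer. Let $v\in L^1(B_1)$, and suppose that $\mu=\Delta v$ is a signed measure in $B_1$ with
\[
\|v\|_1\leq L,\qquad|\mu|(B_r)\leq Lr^{n-2+t}\quad\text{for }0<r\leq1.
\]
Then there is a harmonic polynomial $P$ of degree less than $t$, possibly zero, such that $\|v-P\|_r\leq C(n,t)Lr^t$ for $0<r\leq1$.
\end{lemma}

\begin{proof}
We may take $L=1$. Let $m=\lfloor t\rfloor$, and fix $\varepsilon>0$ with $m<t-\varepsilon<t+\varepsilon<m+1$. Let $\Phi$ be the fundamental solution, $\Delta\Phi=\delta_0$. For $y\neq0$, let $k_y$ be $\Phi(\cdot-y)$ minus its Taylor polynomial of degree $m$ at the origin. That polynomial is harmonic, so $\Delta k_y=\delta_y$.

Suppose that $|y|=1$. For $r\leq1/2$, Taylor's theorem gives $\|k_y\|_r\leq Cr^{m+1}$. For $r\geq1/2$, estimating $\Phi$ and the polynomial separately gives $\|k_y\|_r\leq Cr^m\log(2+r)$. Thus $\|k_y\|_r\leq Cr^t\min\{r^\varepsilon,r^{-\varepsilon}\}$ for all $r>0$. Next, $k_{\lambda y}(\lambda x)=\lambda^{2-n}k_y(x)$ for $\lambda>0$; when $n=2$, the additive constant from the logarithm cancels. So for all $y\neq0$,
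\[
\|k_y\|_r\leq C\,\frac{r^t}{|y|^{n-2+t}}\min\Big\{\frac{r}{|y|},\frac{|y|}{r}\Big\}^{\varepsilon}.
\]
The measure $\mu$ has no mass at the origin. Summing over the annuli $B_{2^{-j}}\setminus B_{2^{-j-1}}$,
\[
\int_{B_1}\|k_y\|_r\,d|\mu|(y)\leq Cr^t\sum_{j\geq0}\min\{2^jr,(2^jr)^{-1}\}^\varepsilon\leq Cr^t.
\]
By Fubini's theorem, $w=\int_{B_1}k_y\,d\mu(y)$ satisfies $\|w\|_r\leq Cr^t$ and $\Delta w=\mu$ in $B_1$. Hence $v-w$ is harmonic in $B_1$, with $\|v-w\|_1\leq C$. Let $P$ be its Taylor polynomial of degree $m$ at the origin. Interior estimates bound the coefficients of $P$ and give $\|v-w-P\|_r\leq Cr^{m+1}$ for $r\leq1/2$. The same bound is trivial for $1/2\leq r\leq1$. Since $t<m+1$, the lemma follows.
\end{proof}

\begin{proposition}\label{p:expansion}
For each $Q\in K$ there is a nonzero homogeneous harmonic polynomial $p_Q$, of degree $d_Q\in\{1,\dots,d_0\}$, such that
\begin{equation}\label{e:expansion}
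\|v_Q\|_r\leq Cr^{d_Q}\quad\text{and}\quad\|v_Q-p_Q\|_r\leq Cr^{d_Q+\alpha}\qquad\text{for }0<r\leq1.
\end{equation}
\end{proposition}

\begin{proof}
Let $(G_s)$ denote the estimate $\|v_Q\|_r\leq Cr^s$ for $0<r\leq1$. By Lemma \ref{l:jump}(i), $(G_0)$ holds, and any $(G_s)$ extends to $0<r\leq2$. By Lemma \ref{l:jump}(iii), $(G_s)$ fails for $s>d_0$.

Suppose that $(G_s)$ holds and that $t\in(s,s+\alpha]$ is not an integer. Lemma \ref{l:jump}(ii) gives $|\Delta v_Q|(B_r)\leq Cr^{n-2+t}$. So Lemma \ref{l:potential} provides a harmonic polynomial $P$ of degree less than $t$ with
\begin{equation}\label{e:step}
\|v_Q-P\|_r\leq Cr^t\qquad\text{for }0<r\leq1.
\end{equation}
Then $\|P\|_r\leq Cr^s$, so every term of $P$ has its degree in $[s,t)$. This interval contains at most one integer. Hence $P$ is homogeneous or zero.

Fix an irrational $\theta\in(0,\alpha)$, and apply this step with $(s,t)=(0,\theta),(\theta,2\theta),\dots$ in turn. As long as $P=0$, the conclusion \eqref{e:step} is $(G_t)$, which allows the next step. Therefore, within $1+d_0/\theta$ steps, we reach a polynomial $P\neq0$. Call it $p_Q$, and let $d<t$ be its degree. By \eqref{e:step},
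\begin{equation}\label{e:limit}
r^{-d}v_Q(r\,\cdot)\to p_Q\quad\text{in }L^1(B_1)\text{ as }r\downarrow0.
\end{equation}
As $v_Q$ is continuous at the origin and vanishes there, $d\geq1$. Also $\|p_Q\|_r=r^d\|p_Q\|_1\leq Cr^d$, so \eqref{e:step} gives $(G_d)$, and in particular $d\leq d_0$.

Apply the step once more, with $(s,t)=(d,d+\alpha)$. The new polynomial is zero or homogeneous of degree $d$, so it equals $p_Q$ by \eqref{e:limit}. This proves \eqref{e:expansion} with $d_Q=d$. The number of steps is bounded, and the exponents come from a finite list that does not depend on $Q$. Hence the constants are uniform over $Q\in K$.
\end{proof}

By \eqref{e:limit}, $p_Q$ does not depend on $K$, so it is defined for every $Q\in\partial\Omega$. We now compare the expansions at two points.

\begin{corollary}\label{c:compare}
Let $Q,Q'\in K$ satisfy $d_Q=d_{Q'}=d$ and $|Q-Q'|\leq1/2$. Then
\begin{align}
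|\partial^\gamma p_Q-\partial^\gamma p_{Q'}|&\leq C|Q-Q'|^\alpha&&\text{if }|\gamma|=d,\label{e:top}\\
|(\partial^\gamma p_Q)(Q'-Q)|&\leq C|Q-Q'|^{1+\alpha}&&\text{if }|\gamma|=d-1.\label{e:next}
\end{align}
\end{corollary}

\begin{proof}
Let $z=Q'-Q$ and $\delta=|z|>0$. By \eqref{e:jump},
\[
|v_Q(z+x)-v_{Q'}(x)|=|h(Q)-h(Q')|\,u^+(Q'+x)\leq C\delta^\alpha|v_{Q'}(x)|.
\]
Since $B(z,\delta)\subset B_{2\delta}$, the harmonic polynomial $H=p_Q(z+\cdot)-p_{Q'}$ satisfies
\[
\|H\|_\delta\leq2^n\|p_Q-v_Q\|_{2\delta}+C\delta^\alpha\|v_{Q'}\|_\delta+\|v_{Q'}-p_{Q'}\|_\delta\leq C\delta^{d+\alpha}
\]
by \eqref{e:expansion}. Interior estimates give $|\partial^\gamma H(0)|\leq C\delta^{d+\alpha-|\gamma|}$ for $|\gamma|\leq d$. If $|\gamma|=d$, the derivatives are constants and this is \eqref{e:top}. If $|\gamma|=d-1$, then $\partial^\gamma p_{Q'}(0)=0$ and this is \eqref{e:next}.
\end{proof}

\section{Convergence of the boundary to its blowup}\label{s:blowup}

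Let $Q_i\to Q$ in $\partial\Omega$ with $d_{Q_i}=d_Q=d$, and let $r_i\downarrow0$. Put
\[
p=p_Q,\qquad\Omega_i^\pm=\frac{\Omega^\pm-Q_i}{r_i},\qquad\Sigma_i=\frac{\partial\Omega-Q_i}{r_i},\qquad f_i(x)=\frac{v_{Q_i}(r_ix)}{r_i^d}.
\]
The function $f_i$ is positive on $\Omega_i^+$, negative on $\Omega_i^-$, and zero on $\Sigma_i$. Take $K=\{Q,Q_1,Q_2,\dots\}$. By \eqref{e:top}, the coefficients of $p_{Q_i}$ converge to those of $p$. So for each $\rho>0$ and large $i$, \eqref{e:expansion} gives
\begin{equation}\label{e:L1}
\|f_i-p\|_\rho\leq Cr_i^\alpha\rho^{d+\alpha}+\|p_{Q_i}-p\|_\rho\longrightarrow0.
\end{equation}

\begin{lemma}\label{l:sets}
Let $x\in\RR^n$.
\begin{enumerate}[\upshape(a)]
\item If $p(x)=0$, then every ball centered at $x$ meets $\Sigma_i$ for all large $i$.
\item If $\pm p(x)>0$, then some ball centered at $x$ lies in $\Omega_i^\pm$ for all large $i$.
\end{enumerate}
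Consequently, $\Sigma_i\to p^{-1}(0)$ in the Attouch-Wets topology.
\end{lemma}

\begin{proof}
(a) By the strong maximum principle, $p$ takes both signs in the ball. By \eqref{e:L1}, so does $f_i$ for large $i$. The ball then meets both $\Omega_i^+$ and $\Omega_i^-$, so it meets $\Sigma_i$.

(b) Say $p\geq c>0$ on $B(x,3\delta)$; the other sign is symmetric. If $B(x,\delta)$ meets $\Sigma_i$ and $i$ is large, then (N1) gives a ball of radius $\delta/M$ inside $\Omega_i^-\cap B(x,3\delta)$. On that ball $|f_i-p|\geq c$. By \eqref{e:L1}, this happens for only finitely many $i$. For large $i$, then, $B(x,\delta)$ misses $\Sigma_i$, and it lies in $\Omega_i^+$ because $f_i$ is positive somewhere in it.

Finally, fix $\rho,\eta>0$. By (a) and compactness, $p^{-1}(0)\cap\overline{B_\rho}$ lies within $\eta$ of $\Sigma_i$ for large $i$. By (b), the compact set $\{x\in\overline{B_\rho}:\dist(x,p^{-1}(0))\geq\eta\}$ misses $\Sigma_i$ for large $i$.
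\end{proof}

\begin{lemma}\label{l:connected}
For every $Q\in\partial\Omega$, the sets $\{p_Q>0\}$ and $\{p_Q<0\}$ are connected.
\end{lemma}

\begin{proof}
Take $Q_i=Q$ above, and let $x,y\in\{p>0\}\cap B_\rho$. By Lemma \ref{l:sets}(b), for large $i$ these points lie in $\Omega_i^+$, at distance from $\Sigma_i$ bounded below independently of $i$. By (N2), they are joined by a path in $B_{\Lambda\rho}$ that stays at distance at least $\rho/\Lambda$ from $\Sigma_i$, where $\Lambda$ does not depend on $i$. For large $i$, every zero of $p$ in $B_{\Lambda\rho}$ is closer than $\rho/\Lambda$ to $\Sigma_i$. So the path avoids $p^{-1}(0)$ and lies in $\{p>0\}$. The same argument applies to $\{p<0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}]
In view of Proposition \ref{p:expansion} and Lemma \ref{l:sets}, it remains to check that $\Gamma_d=\{Q:d_Q=d\}$. The only tangent set at $Q$ is $p_Q^{-1}(0)$, so $Q\in\Gamma_{d_Q}$. Suppose that a homogeneous harmonic polynomial $q$ has the same zero set as $p_Q$. Then $q$ takes both signs, and by Lemma \ref{l:connected} it has constant sign on each of $\{\pm p_Q>0\}$. Hence $qp_Q$ does not change sign, and $\int_{\partial B_1}qp_Q\neq0$. Spherical harmonics of different degrees are orthogonal, so $\deg q=d_Q$.
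\end{proof}

\section{Covering the singular set by \texorpdfstring{$C^{1,\alpha}$}{C1,alpha} manifolds}\label{s:manifolds}

We need Whitney's extension theorem only for first order jets with value zero.

\begin{theorem}[see {\cite[Chapter VI, Theorem 4]{Ste70}}]\label{t:whitney}
Let $E\subset\RR^n$ be bounded. Suppose that linear maps $L_a:\RR^n\to\RR^k$, $a\in E$, satisfy
\[
|L_a-L_b|\leq C|a-b|^\alpha\quad\text{and}\quad|L_a(b-a)|\leq C|a-b|^{1+\alpha}\qquad\text{for all }a,b\in E.
\]
Then there is $F\in C^{1,\alpha}(\RR^n;\RR^k)$ with $F(a)=0$ and $DF(a)=L_a$ for all $a\in E$.
\end{theorem}

The theorem is usually stated for closed sets, but the hypotheses pass to $\overline E$ by uniform continuity.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $Q\in\Gamma_d$ with $d\geq2$, and put $V=\{\xi:\xi\cdot\nabla p_Q\equiv0\}$. If $\dim V\geq n-2$, then in suitable orthonormal coordinates $p_Q$ depends only on $x_1$ and $x_2$. Hence $p_Q=\operatorname{Re}\big(c(x_1+ix_2)^d\big)$ with $c\neq0$, and $\{p_Q>0\}$ has $d\geq2$ components. This contradicts Lemma \ref{l:connected}. Thus $j_Q=\dim V\leq n-3$.

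For $|\gamma|=d-1$, the function $\partial^\gamma p_Q$ is a linear form, and its value at $\xi$ is the constant $\partial^\gamma(\xi\cdot\nabla p_Q)$. Since $\xi\cdot\nabla p_Q$ is homogeneous of degree $d-1$, the common kernel of these forms is $V$. So we can choose $k=n-j_Q$ multi-indices $\gamma_1,\dots,\gamma_k$ of order $d-1$ for which the forms are linearly independent. Set
\[
E=\Gamma_d\cap B(Q,1/4),\qquad L_a=(\partial^{\gamma_1}p_a,\dots,\partial^{\gamma_k}p_a)\quad\text{for }a\in E.
\]
With $K=\overline E$, the estimates \eqref{e:top} and \eqref{e:next} are the hypotheses of Theorem \ref{t:whitney}. We obtain a $C^{1,\alpha}$ map $F$ that vanishes on $E$ and whose differential $DF(Q)=L_Q$ has rank $k$. By the implicit function theorem, $F^{-1}(0)$ is a $C^{1,\alpha}$ manifold of dimension $j_Q$ near $Q$, and it contains $E$.

By the Lindel\"of property, countably many such manifolds cover each of $\Gamma_2,\dots,\Gamma_{d_0}$.
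\end{proof}

\begin{remark}[the regular set]
The same estimates recover the first assertion of Theorem \ref{t:B}. Let $Q\in\Gamma_1$. The Whitney argument above, with $d=k=1$, places $\Gamma_1$ near $Q$ in a $C^{1,\alpha}$ hypersurface $S$. If $d_{Q'}>1$, the proof of Corollary \ref{c:compare} applies with $d=1$ and with $0$ in place of $p_{Q'}$. It gives $|\nabla p_Q|\leq C|Q-Q'|^\alpha$, which is impossible for $Q'$ close to $Q$. So $Q$ has a neighborhood $U$ such that $\partial\Omega\cap U\subset S$ and $U\setminus S$ has two components, each with $S\cap U$ in its boundary. One component lies in $\Omega^+$ and the other in $\Omega^-$. Hence $\partial\Omega\cap U=S\cap U$.
\end{remark}

\end{document}
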